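# A Bernstein Inequality for All Log-Concave Vectors, with Applications to the Generalized Lasso

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Bernstein's inequality for sums of independent variables extends to every isotropic log-concave random vector $x\in\mathbb R^p$. The role of the $\ell^\infty$-norm is taken by a norm $\|\cdot\|_e$, depending on the law of $x$, whose Gaussian mean has the optimal order $\sqrt{\log p}$. The inequality holds in a two-sided form with the exact Gaussian constant: $\log\mathbb E e^{\langle x,v\rangle}=(1+o(1))|v|^2/2$ whenever $\|v\|_e=o(1)$. Consequently, the generalized Lasso with log-concave inputs attains the Gaussian error rate on every convex hypothesis set. Moreover, typical marginals have the Gaussian tail exponent throughout the optimal range $1\ll t\ll\sqrt{p/\log p}$.

**MSC 2020 classes.** 60E15, 52A23, 60F10, 62J07.

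## 1 Introduction

Suppose that we observe independent copies $(x_1,y_1),\dots,(x_n,y_n)$ of a random pair $(x,y)\in\mathbb R^p\times\mathbb R$. Given a convex set $K\subset\mathbb R^p$, the *generalized Lasso* solves

$$\min_{\beta\in K}\ \frac1n\sum_{i=1}^n(y_i-\langle x_i,\beta\rangle)^2. \tag{LS}$$

Two facts explain its success for Gaussian inputs [23]. Its error is governed by the local Gaussian width of $K$, and it finds the direction of $\beta_0$ even when $y$ is an unknown non-linear function of $\langle x,\beta_0\rangle$.

Genzel and Kipp [13] studied what remains of this picture for sub-exponential inputs. Their hypothesis, called *generic Bernstein concentration*, is that two semi-norms satisfy

$$\mathbb P(|\langle x,v\rangle|\ge t)\le 2\exp\Big(-\min\Big\{\frac{t^2}{\|v\|_g^2},\frac{t}{\|v\|_e}\Big\}\Big)\qquad(v\in\mathbb R^p,\ t\ge0). \tag{1.1}$$

The strength of (1.1) depends on how small $\|\cdot\|_e$ is. For independent sub-exponential coordinates one may take a multiple of the $\ell^\infty$-norm, whose Gaussian mean has order $\sqrt{\log p}$. For general sub-exponential vectors one has only the Euclidean norm, whose Gaussian mean has order $\sqrt p$.

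The basic examples of sub-exponential vectors with dependent coordinates are the log-concave ones. They include the uniform distributions on all convex bodies.

**Problem 1.1.** *Does every isotropic log-concave vector satisfy (1.1) with a norm $\|\cdot\|_e$ that is as small as the $\ell^\infty$-norm? Do the two Gaussian facts about* (LS) *extend to such inputs?*

### 1.1 A Simple Form of the Main Result

The first question has a positive answer. Below, $g$ is a standard Gaussian vector and $|\cdot|$ is the Euclidean norm.

**Proposition 1.2.** *For every isotropic log-concave $x\in\mathbb R^p$, there is a norm with $\mathbb E\|g\|_e\le C\sqrt{\log(2p)}$ such that*

$$\mathbb P(|\langle x,v\rangle|\ge t)\le2\exp\Big(-\min\Big\{\frac{t^2}{4|v|^2},\frac{t}{2\|v\|_e}\Big\}\Big)\qquad(v\ne0,\ t\ge0).$$

No independence or symmetry is assumed. A single norm serves all directions and all deviation levels.

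### 1.2 Contributions and Overview

Our main result, Theorem 2.1, strengthens Proposition 1.2 to a two-sided estimate with the exact Gaussian constant. Proposition 2.2 and Theorem 2.3 answer the second part of Problem 1.1. Section 3 treats the complexity parameters of [13], single-index models, moderate deviations and centroid bodies, and it shows that $\sqrt{\log p}$ is optimal. Section 4 lists open problems, and Section 5 contains the proofs.

The external results that we use are stated in Appendix A. They include the recent solutions of the Kannan–Lovász–Simonovits (KLS) and slicing conjectures.

### 1.3 Differentiation from Previous Works

For *unconditional* log-concave vectors, Proposition 1.2 holds up to constants with the $\ell^\infty$-norm, by work of Bobkov and Nazarov [6]. This is the log-concave class treated by Mendelson [19] and mentioned in [13]. The KLS inequality by itself gives linear functionals only a sub-exponential tail.

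Without symmetry, the closest results known to us concern random directions. Paouris [21] obtained sub-Gaussian moments up to order $\sqrt p$, and E. Milman [20] treated higher moments with logarithmic losses. Klartag [16] proved a Gaussian approximation on a range that is a small power of $p$. Hall and Li [15] showed that most conditional expectations are nearly linear. Such statements cannot be applied to a prescribed hypothesis set, which may consist entirely of exceptional directions.

For expected suprema, the comparison theorem of Eldan and Lehec [10], combined with KLS, gives the Gaussian width times $\sqrt{\log p}$. Our Lasso bound has no such factor. Under a small-ball assumption alone, the Gaussian width does not control the sample size [12, 27].

Several ingredients are adapted from elsewhere:

- Lemma 5.1 refines the stochastic localization comparisons in [4, 10].
- The separation argument in Subsection 5.5 follows Dadush, Garg, Lovett and Nikolov [8].
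- Auxiliary Gaussian observations are a standard Bayesian device; see [22] for a recent application to suprema.
- The Appell polynomials of Subsection 5.6 also appear in [3].

### 1.4 Notation

The letters $C,c$ denote positive universal constants, and $A\lesssim B$ means $A\le CB$. We set $\ell=\log(2p)$. A vector is *isotropic* if it is centered with identity covariance. It is *log-concave* if it has a log-concave density.

The vectors $g,g',g''$ are independent standard Gaussians, and $w(S)=\mathbb E\sup_{v\in S}\langle g,v\rangle$. We write $h$ for differential entropy, $D(\cdot\|\cdot)$ for relative entropy, and $\gamma_1,\gamma_2$ for Talagrand's functionals [25].

Throughout, $x\in\mathbb R^p$ is isotropic and log-concave with law $\mu$, and

$$\Lambda(v)=\log\mathbb E e^{\langle x,v\rangle},\qquad\Lambda^*(b)=\sup_v\big(\langle v,b\rangle-\Lambda(v)\big).$$

## 2 Main Results

### 2.1 The Laplace Transform of a Log-Concave Vector

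**Theorem 2.1** (Two-sided Bernstein inequality). *There is a norm $\|\cdot\|_e$ on $\mathbb R^p$, depending only on $\mu$, such that*

$$\|v\|_e\le C|v|,\qquad\mathbb E\|g\|_e\le C\sqrt\ell, \tag{2.1}$$

*and*

$$\Big|\Lambda(v)-\frac{|v|^2}2\Big|\le\|v\|_e^{1/8}\cdot\frac{|v|^2}2\qquad\text{whenever }\|v\|_e\le1. \tag{2.2}$$

In particular, $\Lambda(v)\le|v|^2$ on the unit ball of this norm. Chernoff's bound with parameter $\min\{t/(2|v|^2),1/\|v\|_e\}$ then gives Proposition 1.2.

Enlarging the norm preserves (2.2). We use this freedom to obtain one more Gaussian property.

**Proposition 2.2** (Almost linear conditional expectations). *There is a universal non-decreasing function $\omega$, with $\omega(s)\to0$ as $s\to0$, such that the norm in Theorem 2.1 can be chosen to satisfy*

$$\big\|\mathbb E[\langle x,u\rangle\mid\langle x,\theta\rangle]\big\|_{L^2}\le\omega(\|\theta\|_e)\qquad\text{for all orthonormal }u,\theta.$$

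We fix such a norm for the rest of Sections 2 and 3.

### 2.2 A Local Error Bound for the Generalized Lasso

For a target vector $\beta^\natural\in K$ and $t>0$, define

$$\xi=y-\langle x,\beta^\natural\rangle,\qquad\rho=|\mathbb E[\xi x]|,\qquad w_t=w\Big(\big(t^{-1}(K-\beta^\natural)\cap\mathbb S^{p-1}\big)\cup\{0\}\Big).$$

In the terminology of [13], $\rho$ is the mismatch covariance. The mismatch $\xi$ may depend on $x$ arbitrarily.

**Theorem 2.3** (Gaussian error rate). *Let $y\in L^4$, let $K$ be convex, and let $u\ge1$. Suppose that*

$$n\ge C(w_t^2+\ell^2)\qquad\text{and}\qquad t\ge C\Big(\rho+u\,\|\xi\|_{L^4}\frac{w_t}{\sqrt n}\Big).$$

*Then, with probability at least $1-u^{-1}-e^{-cn}$, every minimizer $\hat\beta$ of* (LS) *satisfies $|\hat\beta-\beta^\natural|\le t$.*

The norm $\|\cdot\|_e$ enters only the proof. Neither the estimator nor the bound requires knowing it.

## 3 Applications and Examples

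### 3.1 The Complexity Parameters

Lemma 5.6 below shows that $\gamma_1(S,\|\cdot\|_e)\lesssim\sqrt\ell\,w(S)$ for every bounded set $S$. The global complexities of [13], taken with the norms of Proposition 1.2, therefore satisfy

$$w(S)\lesssim q_n^{(g,e)}(S)\lesssim\big(1+\sqrt{\ell/n}\big)\,w(S),\qquad m^{(g,e)}(S)\lesssim\sqrt\ell\,w(S).$$

The last estimate is the one previously available for independent coordinates [13, 24]. It now holds for all log-concave inputs, with no optimization over skeletons.

### 3.2 Semi-Parametric Estimation

**Corollary 3.1.** *Suppose that $y\in L^4$ and $\mathbb E[y\mid x]=f(\langle x,\beta_0\rangle)$, where $|\beta_0|=1$. Put $\alpha=\mathbb E[y\langle x,\beta_0\rangle]$, assume $\alpha\beta_0\in K$, and let $w_0=w(\operatorname{cone}(K-\alpha\beta_0)\cap B_2^p)$. If $n\ge C(w_0^2+\ell^2)$ and $u\ge1$, then*

$$|\hat\beta-\alpha\beta_0|\lesssim\|y\|_{L^4}\Big(\omega(\|\beta_0\|_e)+\frac{u\,w_0}{\sqrt n}\Big)$$

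*with probability at least $1-u^{-1}-e^{-cn}$.*

*Proof.* Take $\beta^\natural=\alpha\beta_0$. Then $\rho$ is the supremum of $\mathbb E[f(\langle x,\beta_0\rangle)\langle x,v\rangle]$ over unit vectors $v\perp\beta_0$. Proposition 2.2 bounds this by $\|y\|_{L^2}\,\omega(\|\beta_0\|_e)$. Since $\|\xi\|_{L^4}\lesssim\|y\|_{L^4}$ and $w_t\le w_0$, Theorem 2.3 applies. ∎

Smallness of $\|\beta_0\|_e$ replaces the condition on $\|\beta_0\|_\infty$ used for independent coordinates in [1]. It amounts to incoherence with polynomially many vectors. Indeed, Sudakov's inequality for the dual unit ball gives vectors $u_1,\dots,u_M$, with $|u_j|\le C$ and $M\le(2p)^{C/\varepsilon^2}$, such that

$$\|v\|_e\le\max_{j\le M}|\langle u_j,v\rangle|+\varepsilon|v|\qquad\text{for all }v. \tag{3.1}$$

### 3.3 Gaussian Tails in the Optimal Range

By (2.2), the marginal in a unit direction $\theta$ converges to $\mathcal N(0,1)$ as $\|\theta\|_e\to0$. In view of (3.1), every markedly non-Gaussian direction thus correlates with one of polynomially many fixed vectors. The approximation also extends far into the tails.

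**Corollary 3.2.** *If $|\theta|=1$ and $1\le t\le c/\|\theta\|_e$, then*

$$\Big|\log\mathbb P(\langle x,\theta\rangle\ge t)+\frac{t^2}2\Big|\lesssim(t\|\theta\|_e)^{1/16}\,t^2+t.$$

*Proof.* Put $\varepsilon=(8t\|\theta\|_e)^{1/8}$, which is at most $1/144$ for small $c$. By (2.2), $|\Lambda(s\theta)-s^2/2|\le32\varepsilon t^2$ for $0\le s\le8t$. Chernoff's bound gives the upper estimate.

For the lower estimate, let $a=12\sqrt\varepsilon\,t+2\le3t$ and $s=t+a$. Under the law tilted by $e^{s\langle x,\theta\rangle}$, Chernoff's bound shows that $|\langle x,\theta\rangle-s|\ge a$ has probability at most $2e^{-a^2/2+64\varepsilon t^2}\le1/2$. Hence

$$\mathbb P(\langle x,\theta\rangle\ge t)\ge\tfrac12e^{\Lambda(s\theta)-s(s+a)}\ge e^{-t^2/2-Cat}.\qquad∎$$

By (2.1) and concentration on the sphere, $\|\theta\|_e\lesssim\sqrt{\ell/p}$ outside a set of directions of measure $1/p$. For the remaining directions,

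$$\log\mathbb P(\langle x,\theta\rangle\ge t)=-(1+o(1))\,\frac{t^2}2\qquad\text{when }1\ll t\ll\sqrt{p/\log p}. \tag{3.2}$$

### 3.4 Centroid Bodies

For $q\ge1$, let $Z_q$ be the convex body with support function $v\mapsto\|\langle x,v\rangle\|_{L^q}$. Let $S_e$ be the dual unit ball of $\|\cdot\|_e$. Integrating Proposition 1.2 gives $Z_q\subset C(\sqrt q\,B_2^p+qS_e)$. By Sudakov's inequality, the covering numbers satisfy

$$\log N(Z_q,t\sqrt q\,B_2^p)\lesssim\frac{q\log(2p)}{t^2}\qquad(t\ge C).$$

The estimate in [14] is of order $p/t^2+\sqrt{qp}/t$, so the dependence on the dimension drops from linear to logarithmic.

We also obtain $w(Z_q)\lesssim\sqrt{qp}+q\sqrt\ell$. The endpoint $q=p$ is the optimal mean-width bound for isotropic bodies. To our knowledge, this endpoint appears in a 2026 preprint of Bizeul, and we claim no novelty for it.

### 3.5 Sharpness

Let $x$ have independent Laplace coordinates of variance one. Then $\Lambda(v)=\infty$ when $\|v\|_\infty\ge\sqrt2$. Any norm satisfying (2.2) therefore has $\mathbb E\|g\|_e\gtrsim\sqrt\ell$.

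For the same vector, $\mathbb P(\langle x,\theta\rangle\ge t)\ge\frac14e^{-\sqrt2t/\|\theta\|_\infty}$. A typical direction has $\|\theta\|_\infty\gtrsim\sqrt{\ell/p}$, so (3.2) fails for $t\ge C\sqrt{p/\log p}$.

Finally, log-concavity cannot be replaced by sub-exponentiality. If $\zeta$ is an independent standard normal variable, then $\zeta g$ is isotropic and sub-exponential. Its Laplace transform is infinite for $|v|\ge1$, which forces $\mathbb E\|g\|_e\gtrsim\sqrt p$.

## 4 Conclusion and Outlook

For log-concave inputs, generic Bernstein concentration holds automatically, with a norm of the same size as in the independent case. We leave the following questions open.

- **Rates.** For independent coordinates, the exponent $1/8$ in (2.2) can be replaced by $1$. We do not know whether this is true in general. Our proof also gives no explicit form of $\omega$.
- **Confidence.** The term $u^{-1}$ in Theorem 2.3 comes from Markov's inequality. For sub-exponential $y$, the main theorem of [13] and Subsection 3.1 give exponential confidence, but at the price of a factor $\sqrt\ell$.
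- **Non-linear functions.** Does Proposition 1.2 extend to functions whose gradients are bounded in both norms? This would give Talagrand's two-level concentration for all log-concave measures.

## 5 Proofs of the Main Results

We first show that the mean of $\mu$ can be moved at almost minimal entropy cost while the covariance stays bounded. A transport argument then bounds the width of moderately large subsets of $\{\Lambda^*\le q\}$. This gives Bernstein's inequality up to constants. A second argument recovers the exact constant.

In Subsections 5.1–5.5 we assume that $\mu$ has bounded support. The assumption is removed at the end of Subsection 5.5.

### 5.1 A Gaussian Comparison

**Lemma 5.1.** *There is a universal constant $C_1\ge1$ with the following property. Let $z\in\mathbb R^p$ be bounded, centered and log-concave, with covariance $A\preceq\sigma^2I$, where $\sigma\ge1$. Let $0<\eta\le1$ and*

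$$T\ge C_1\sigma^6\eta^{-2}\log(2p\sigma/\eta).$$

*If $g_\pm\sim\mathcal N(0,(T\pm\eta)I+A)$, then every convex $1$-Lipschitz function $\varphi$ satisfies*

$$\mathbb E\varphi(g_-)-\eta^2\le\mathbb E\varphi(z+\sqrt Tg)\le\mathbb E\varphi(g_+)+\eta^2.$$

*Proof.* Put $t=1/T$ and use the process in (A5). Since $a_0=0$, stochastic Fubini gives

$$z+\sqrt Tg\ \overset d=\ T\theta_t=\int_0^t\Gamma_s\,dW_s,\qquad\Gamma_s=T\big(I+(t-s)A_s\big).$$

**Step 1 (stability of the covariance).** For a unit vector $u$, let $M=\sum_iu_iH_{i,s}$ and $\bar z=z-a_s$. Cauchy–Schwarz and (A1) yield

$$\|M\|_F^2=\mathbb E_s\big[\langle\bar z,u\rangle\langle M\bar z,\bar z\rangle\big]\le2\sqrt\kappa\,\|A_s\|_{\rm op}^{3/2}\|M\|_F.$$

By symmetry of the third moments, $\|M\|_F^2=\langle\sum_iH_{i,s}^2u,u\rangle$. Hence $\sum_iH_{i,s}^2\preceq4\kappa\|A_s\|_{\rm op}^3I$.

Let $\tau$ be the first time at which $\|A_s-A\|_{\rm op}=\eta/4$. Before $\tau$ we have $\|A_s\|_{\rm op}\le2\sigma^2$, so the drift accumulated by time $t\wedge\tau$ is at most $4\sigma^4t\le\eta/8$. The martingale bound in (A5) gives

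$$\mathbb P(\tau<t)\le2p\exp(-c\eta^2T/\sigma^6).$$

**Step 2 (stopping).** Define $\tilde\Gamma_s$ with $A_{s\wedge\tau}$ in place of $A_s$. The equation for $A_s$ implies $\mathbb E[\int_\tau^\infty\|A_s\|_F^2\,ds\mid\mathcal F_\tau]\le\operatorname{tr}A_\tau$. Therefore, for large $C_1$,

$$\mathbb E\Big|\int_0^t(\Gamma_s-\tilde\Gamma_s)\,dW_s\Big|^2\le2\,\mathbb E\big[1_{\tau<t}(\operatorname{tr}A_\tau+t\|A_\tau\|_F^2)\big]\le6\sigma^2p\,\mathbb P(\tau<t)\le\eta^4.$$

**Step 3 (comparison).** We have $\Sigma_s^-\preceq\tilde\Gamma_s^2\preceq\Sigma_s^+$ for the deterministic matrices

$$\Sigma_s^\pm=T^2\big(I+2(t-s)(A\pm\eta I)\big).$$

Their integrals over $[0,t]$ are the covariances of $g_\pm$. The functions $y\mapsto\mathbb E\varphi\big(y+(\int_s^t\Sigma^\pm)^{1/2}g\big)$ are convex. By Itô's formula, evaluating them at $\int_0^s\tilde\Gamma\,dW$ gives a supermartingale for the sign $+$ and a submartingale for the sign $-$. Together with Step 2, this proves the claim. ∎

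### 5.2 Moving the Mean with Bounded Covariance

An exponential tilt has minimal entropy cost for its mean, but its covariance can be very large. We first bound the number of directions in which this can happen.

**Lemma 5.2.** *Let $\nu$ be log-concave and put $D=D(\nu\|\mu)$. Let $R(\lambda)$ be the number of eigenvalues of $\operatorname{Cov}\nu$ that are at least $\lambda$.*

(i) *If $\sigma\ge C$, then $R(\sigma^2)\lesssim D/\sigma$.*

(ii) *If $\operatorname{Cov}\nu\preceq\sigma^2I$ and $0<\varepsilon\le1$, then $R(1+\varepsilon)\lesssim\sigma^4\varepsilon^{-4}D$.*

*Proof.* Any log-concave laws $\mu',\nu'$ on $\mathbb R^R$ satisfy

$$h(\nu')-h(\mu')\le\frac{D(\nu'\|\mu')}s+R\log(1+s)\qquad(s>0). \tag{5.1}$$

To see this, let $f$ be the density of $\mu'$ and put $\lambda=1/(1+s)$. Taking the tangent at $1$ in (A3) gives

$$\log\int f^\lambda\le-R\log\lambda+(1-\lambda)(h(\mu')-R).$$

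Gibbs' inequality gives $h(\nu')\le\lambda\big(h(\nu')+D(\nu'\|\mu')\big)+\log\int f^\lambda$. Combining the two and using $\log(1+s)\le s$ yields (5.1).

In both parts, we project onto the span $E$ of the eigenvectors in question and write $R=\dim E$. Neither projection nor convolution increases relative entropy.

(i) By (A2), $h(\nu_E)-h(\mu_E)\ge R\log(c\sigma)$. Taking $s=c\sigma/(2e)\ge1$ in (5.1) gives $R\le D/s$.

(ii) Let $z\sim\nu_E$ and $Y=z+g/\sqrt r$. Put $F(Y)=\mathbb E[z_j\mid Y]-\mathbb Ez_j$. By (A1) and Gaussian integration by parts,

$$\operatorname{Var}(\mathbb E[F\mid z])\le\kappa\sigma^2r\,\mathbb E\big|\mathbb E[gF\mid z]\big|^2\le\kappa\sigma^2r\,\mathbb EF^2.$$

Since $\mathbb EF^2=\operatorname{Cov}(z_j,\mathbb E[F\mid z])$, it follows that $\mathbb EF^2\le\kappa\sigma^2r\operatorname{Var}z_j$. For $r\le t:=\varepsilon/(4\kappa\sigma^2)$, we conclude that

$$\mathbb E\big|z-\mathbb E[z\mid Y]\big|^2\ge R(1+\varepsilon)(1-\varepsilon/4)\ge R(1+\varepsilon/2).$$

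For $\mu_E$, the corresponding error is at most $R$.

By the I-MMSE formula, $h(z+g/\sqrt t)-h(g/\sqrt t)$ is half the integral of this error over $r\in[0,t]$. After convolution with $\mathcal N(0,I/t)$, the entropy of $\nu_E$ thus exceeds that of $\mu_E$ by at least $Rt\varepsilon/4$. Taking $s=t\varepsilon/8$ in (5.1) gives $R\le D/s^2$. ∎

**Lemma 5.3.** *Let $\Lambda^*(b)<\infty$ and $\sigma\ge C$. There is a log-concave law $\nu$ with mean $b$ such that*

$$\operatorname{Cov}\nu\preceq\sigma^2I\qquad\text{and}\qquad D(\nu\|\mu)\le(1+C/\sigma)\Lambda^*(b).$$

*Proof.* For $r>0$, define

$$V(r)=\sup_{v,\ Q\succeq0}\Big\{-\log\mathbb E\,e^{\langle v,x-b\rangle-\frac12\langle Q(x-b),x-b\rangle}-\frac r2\operatorname{tr}Q\Big\}.$$

Since $\Lambda^*(b)<\infty$, the point $b$ is interior to the support. Restricting the expectation to a cap of a small ball around $b$ bounds the objective by $M-a|v|-\frac r4\operatorname{tr}Q$, for some $M,a>0$. The supremum is therefore attained.

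Let $\nu_r$ be $\mu$ reweighted by the maximizing exponential. This law is log-concave. The first-order conditions say that

$$\nu_r\text{ has mean }b,\qquad\operatorname{Cov}\nu_r\preceq rI,\qquad Q(rI-\operatorname{Cov}\nu_r)=0.$$

They imply $D(\nu_r\|\mu)=V(r)$.

On the range of $Q$, the covariance equals $rI$. By the Brascamp–Lieb inequality it is also at most $Q^{-1}$ there, so $rQ\preceq I$. Lemma 5.2(i) now gives

$$r\operatorname{tr}Q\le\operatorname{rank}Q\le CV(r)/\sqrt r.$$

Inserting the same pair $(v,Q)$ into the definition of $V(2r)$, we find

$$V(2r)\ge V(r)-\frac r2\operatorname{tr}Q\ge(1-C/\sqrt r)\,V(r).$$

Once $r$ exceeds the squared diameter of the support, we have $Q=0$ and $V(r)=\Lambda^*(b)$. Multiplying the inequalities for $r=2^j\sigma^2$, $j\ge0$, shows that $\nu_{\sigma^2}$ has the required properties. ∎

### 5.3 Bernstein's Inequality up to Constants

Write $\mathcal B_q=\{\Lambda^*\le q\}$. By (A6), $\Lambda^*(b)\ge c\min\{|b|^2,|b|\}$. In particular, $|b|\lesssim q$ on $\mathcal B_q$ when $q\ge1$.

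**Proposition 5.4.** *Let $q\ge1$ and $b_1,\dots,b_M\in\mathcal B_q$, where $M\le e^{2q\ell}$. Then*

$$w:=w(\{b_1,\dots,b_M\})\lesssim q\sqrt\ell.$$

*Proof.* By Lemma 5.3, there are a universal $\sigma_0\ge1$ and log-concave laws $\nu_j$ with mean $b_j$, covariance at most $\sigma_0^2I$, and $D(\nu_j\|\mu)\le2q$.

**Step 1 (sums of $m$ copies).** Put $m=\lceil\ell\rceil$ and $\varphi(y)=\max_j\langle b_j,y\rangle$. This function is convex and $Cq$-Lipschitz. Let $T_0$ be a large universal multiple of $m$.

Suppose that $z_1,\dots,z_m$ are independent, bounded, centered and log-concave, with covariances at most $\sigma_0^2I$. Applying Lemma 5.1 with $\eta=1$ to one summand at a time gives

$$\mathbb E\varphi\Big(\sum_iz_i+\sqrt Tg\Big)\le\sqrt{T+2\sigma_0^2m}\;w+Cmq\qquad(T\ge T_0). \tag{5.2}$$

Fix $T=4(T_0+2\sigma_0^2m)$, so that $a:=m/T$ is a universal constant. Let $S=x_1+\dots+x_m$ and $Y=S+\sqrt Tg$. Jensen's inequality and (5.2) at $T_0$ imply

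$$\mathbb E\varphi(Y)\ge\sqrt T\,w,\qquad\mathbb E\varphi(S)\le\tfrac12\sqrt T\,w+Cmq. \tag{5.3}$$

**Step 2 (a random index).** Put $\lambda=a/8$ and

$$\phi(y)=\lambda^{-1}\log\sum_je^{\lambda\langle b_j,y\rangle},\qquad\hat b=\nabla\phi.$$

Given $Y$, draw an index $J$ with probabilities proportional to $e^{\lambda\langle b_j,Y\rangle}$. Then $\hat b(Y)=\mathbb E[b_J\mid Y]$. Gaussian integration by parts and convexity give

$$\lambda\,\mathbb E|b_J-\hat b(Y)|^2=\mathbb E\Delta\phi(Y)=\frac{\mathbb E\langle Y-S,\nabla\phi(Y)\rangle}T\ge\frac{\mathbb E\phi(Y)-\mathbb E\phi(S)}T.$$

Since $\varphi\le\phi\le\varphi+2mq/\lambda$, it follows from (5.3) that

$$m\lambda\,\mathbb E|b_J-\hat b(Y)|^2\ge\frac a2\sqrt T\,w-Cmq. \tag{5.4}$$

**Step 3 (transport).** Let $P$ be the law of $Y$, which is smooth and log-concave. Let $P_j$ be the law of $Y$ given $J=j$. Then

$$\nabla\log\frac{dP_j}{dP}=\lambda(b_j-\hat b).$$

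The law $P_j'=\nu_j^{*m}*\mathcal N(0,TI)$ satisfies $D(P_j'\|P)\le2mq$. Given $J=j$, couple $Y$ optimally with $Y'\sim P_j'$. By (A4),

$$2mq\ge\lambda\,\mathbb E\langle b_J-\hat b(Y),Y'-Y\rangle.$$

Write $Y'=mb_J+U$. Then $U$ is centered given $J$, while $b_J-\hat b(Y)$ is centered given $Y$. The right-hand side therefore equals

$$m\lambda\,\mathbb E|b_J-\hat b(Y)|^2-\lambda\,\mathbb E\langle\hat b(Y),U\rangle.$$

Now $\langle\hat b(Y),U\rangle\le\varphi(U)$. Applying (5.2) conditionally on $J$ gives $\mathbb E\varphi(U)\le2\sqrt Tw+Cmq$. Hence

$$m\lambda\,\mathbb E|b_J-\hat b(Y)|^2\le\frac a4\sqrt T\,w+Cmq.$$

Comparison with (5.4) yields $\sqrt T\,w\lesssim mq$, which is the claim. ∎

We now construct a first norm. Let $N_q$ be a maximal $C_2\sqrt q$-separated subset of $\mathcal B_q$ containing $0$. Suppose that $|N_q|>e^{q\ell}$. By Sudakov's inequality, a subset of size $\lceil e^{q\ell}\rceil$ then has width at least $cC_2q\sqrt\ell$. For a large constant $C_2$, this contradicts Proposition 5.4. Thus $|N_q|\le e^{q\ell}$, and

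$$\mathcal B_q\subset N_q+C_2\sqrt q\,B_2^p,\qquad w(N_q)\lesssim q\sqrt\ell.$$

With $q$ running over the powers of two in $[1,2p]$, define

$$\|v\|_a=\max\Big\{\frac{|v|}{\sqrt p},\ \max_q\max_{b\in N_q}\frac{|\langle b,v\rangle|}q\Big\}.$$

This is a maximum of $O(\ell)$ semi-norms, each $C$-Lipschitz and with Gaussian mean at most $C\sqrt\ell$. Gaussian concentration gives $\mathbb E\|g\|_a\lesssim\sqrt\ell$.

Every $b$ with $\Lambda^*(b)<\infty$ has a decomposition

$$b=b'+b'',\qquad|b'|\lesssim\sqrt{\Lambda^*(b)},\qquad|\langle b'',v\rangle|\lesssim\Lambda^*(b)\|v\|_a\quad\text{for all }v. \tag{5.5}$$

If $\Lambda^*(b)\le1$, take $b''=0$. If $1<\Lambda^*(b)\le p$, use the nets. If $\Lambda^*(b)>p$, then $pb/\Lambda^*(b)\in\mathcal B_p$ by convexity, and we may take $b'=0$ because $|v|\le\sqrt p\,\|v\|_a$.

Inserting (5.5) into $\Lambda(v)=\sup_b(\langle v,b\rangle-\Lambda^*(b))$ gives

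$$\Lambda(v)\le C|v|^2\qquad\text{whenever }\|v\|_a\le c. \tag{5.6}$$

### 5.4 The Exact Constant

Fix $0<\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small universal constant, and set

$$L=\log(2p/\varepsilon),\qquad T=2C_1\varepsilon^{-8}L,\qquad\delta=\varepsilon^6/T.$$

Lemma 5.1 then applies with $\sigma=1/\varepsilon$ and $\eta=\varepsilon$. We show that a sufficiently sub-Gaussian law cannot be supported on vectors where $\Lambda$ is too large, nor on vectors where it is too small.

**Proposition 5.5.** *Let $r\ge\varepsilon$, and let $\pi$ be a finitely supported law on $\{v:|v|=r,\ \|v\|_a\le\varepsilon\}$. Suppose that*

$$\psi(y):=\log\int e^{\langle v,y\rangle}\,d\pi(v)\le5L+\frac\delta2|y|^2\qquad\text{for all }y.$$

*Then, for a universal constant $C_3$,*

$$\min_{\operatorname{supp}\pi}\Lambda<\big(\tfrac12+C_3\varepsilon\big)r^2\qquad\text{and}\qquad\max_{\operatorname{supp}\pi}\Lambda>\big(\tfrac12-C_3\varepsilon\big)r^2.$$

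*Proof.* The function $\psi$ is convex and $r$-Lipschitz. Each use of Lemma 5.1 therefore costs at most $\varepsilon^2r\le\varepsilon r^2$.

**Step 1 (an auxiliary observation).** Let $v\sim\pi$ and $Y_s=sv+\sqrt s\,g$. Computing the density of $Y_s$ shows that

$$\mathbb E\psi(Y_s)-\frac{sr^2}2=D\big(\operatorname{law}(Y_s)\,\|\,\mathcal N(0,sI)\big). \tag{5.7}$$

This quantity is non-negative. By data processing, it is non-decreasing in $s$.

Suppose that $(v,z)$ is independent of $g$ and that $\mathbb E|z|^2\le k^2r^2$, where $1\le k\le T$. We claim that

$$\mathbb E\psi(Y_s+z)-\mathbb E\psi(Y_s)\le9k\varepsilon^6r^2\qquad(T\le s\le2T). \tag{5.8}$$

Jensen's inequality in $g$ and the hypothesis on $\psi$ give

$$\mathbb E\psi\Big(Y_s+\frac skz\Big)\le\frac{sr^2}2+\mathbb E\psi\Big(sv+\frac skz\Big)\le\frac{sr^2}2+5L+2\delta s^2r^2.$$

By convexity and (5.7), the left side of (5.8) is at most $k(5L/s+2\delta sr^2)$. The claim follows because $L/T\le\varepsilon^8\le\varepsilon^6r^2$.

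**Step 2 (the maximum).** Take $x$ independent of $Y_T$ and put $d=1-\varepsilon$. Jensen's inequality in $x$, followed by Lemma 5.1, gives

$$\mathbb E\psi(Y_T)+\max_{\operatorname{supp}\pi}\Lambda\ \ge\ \mathbb E\psi(Y_T+x)\ \ge\ \mathbb E\psi(Y_{T+d}-dv)-\varepsilon r^2.$$

Using convexity, then (5.8) with $z=dv$, and then monotonicity in (5.7), we obtain

$$\mathbb E\psi(Y_{T+d}-dv)\ge2\,\mathbb E\psi(Y_{T+d})-\mathbb E\psi(Y_{T+d}+dv)\ge\mathbb E\psi(Y_T)+\frac{dr^2}2-9\varepsilon^6r^2.$$

This proves the bound on the maximum.

**Step 3 (an entropy inequality).** For $v\in\operatorname{supp}\pi$, put $b_v=\nabla\Lambda(v)$. Then $\Lambda(v)=\langle v,b_v\rangle-\Lambda^*(b_v)$. Convexity and (5.6) give

$$\Lambda^*(b_v)\le\langle v,b_v\rangle\le\Lambda(2v)\lesssim r^2.$$

Lemma 5.3 provides a log-concave law $\nu_v$ with mean $b_v$ and covariance $A_v\preceq\varepsilon^{-2}I$, such that

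$$D(\nu_v\|\mu)\le\Lambda^*(b_v)+C\varepsilon r^2.$$

Given $v$, draw $Z\sim\nu_v$ independently of $g$.

Since $|v|$ is constant, the law of $v$ given $Y_T$ has density $e^{\langle v,Y_T\rangle-\psi(Y_T)}$ with respect to $\pi$. For an independent $x\sim\mu$, it follows that

$$\mathbb E\exp\big(\langle v,x\rangle-\psi(Y_T+x)+\psi(Y_T)\big)=1.$$

The relative entropy of $(v,Y_T,Z)$ with respect to $(v,Y_T,x)$ is $\mathbb E D(\nu_v\|\mu)$. The Donsker–Varadhan inequality therefore gives

$$\mathbb E\Lambda(v)\le\mathbb E\psi(Y_T+Z)-\mathbb E\psi(Y_T)+C\varepsilon r^2. \tag{5.9}$$

**Step 4 (the minimum).** Let $B_v$ be the positive part of $A_v-(1+\varepsilon)I$. By Lemma 5.2(ii), its rank is at most $C\varepsilon^{-8}r^2$. Hence $\operatorname{tr}B_v\lesssim\varepsilon^{-10}r^2$. Lemma 5.1, applied conditionally on $v$, yields

$$\mathbb E\psi(Y_T+Z)\le\mathbb E\psi\big(Y_T+b_v+B_v^{1/2}g'+\sqrt{1+2\varepsilon}\,g''\big)+\varepsilon r^2.$$

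Split $b_v=b_v'+b_v''$ as in (5.5), and remove the additional terms in turn:

- By Jensen's inequality, the term containing $g''$ costs at most $(1+2\varepsilon)r^2/2$.
- The term $b_v''$ costs at most $C\varepsilon r^2$, because $\|\cdot\|_a\le\varepsilon$ on the support of $\pi$.
- The remainder $z=b_v'+B_v^{1/2}g'$ costs at most $C\varepsilon r^2$, by (5.8) with $k=C\varepsilon^{-5}\le T$.

Thus (5.9) gives $\mathbb E\Lambda(v)\le(\frac12+C\varepsilon)r^2$. ∎

### 5.5 Proof of Theorem 2.1

**Step 1 (separation).** We keep the parameters of Subsection 5.4. For $r\ge\varepsilon$, let $V$ be either of the compact sets

$$V_r^\pm=\big\{v:|v|=r,\ \|v\|_a\le\varepsilon,\ \pm(\Lambda(v)-r^2/2)\ge C_3\varepsilon r^2\big\}.$$

Consider the functions $F_y(v)=e^{-\delta|y|^2/2}\cosh\langle v,y\rangle$. We claim that some convex combination $F_r^\pm$ of them exceeds $e^{4L}$ everywhere on $V$.

If not, the Hahn–Banach theorem in $C(V)$ gives a probability measure $\pi$ on $V$ with $\int F_y\,d\pi\le e^{4L}$ for all $y$. Its log-Laplace transform is at most $4L+\log2+\delta|y|^2/2$. A sufficiently fine discretization of $\pi$ on $V$ then satisfies the hypothesis of Proposition 5.5. For $|y|\le2r/\delta$ this follows from uniform continuity, and for larger $y$ it follows from $\psi(y)\le r|y|$. The conclusion of that proposition contradicts the definition of $V$.

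**Step 2 (a large convex body).** Let $r$ run over the radii $\varepsilon(1+\varepsilon)^j\le\sqrt p$ with $j\ge0$. There are at most $3L/\varepsilon$ of them. Define the symmetric convex body

$$\mathcal K_\varepsilon=\big\{v:\|v\|_a\le\varepsilon,\ F_r^\pm(v)\le e^{4L}\text{ for all these }r\text{ and both signs}\big\}.$$

Since $\mathbb EF_y(\sqrt\delta g)=1$, Markov's inequality gives

$$\mathbb P(\sqrt\delta g\notin\mathcal K_\varepsilon)\le\frac{C\sqrt{\delta\ell}}\varepsilon+\frac{6L}\varepsilon e^{-4L}\le\frac14.$$

Moreover, $F_y(v)\le e^{|v|^2/(2\delta)}$, so $\mathcal K_\varepsilon\supset c\varepsilon^7B_2^p$. The mean and the median of a Gaussian norm are comparable. Consequently,

$$\mathbb E\|g\|_{\mathcal K_\varepsilon}\lesssim\varepsilon^{-7}\sqrt{\log(2p/\varepsilon)},\qquad\|v\|_{\mathcal K_\varepsilon}\lesssim\varepsilon^{-7}|v|. \tag{5.10}$$

We also have

$$|\Lambda(v)-|v|^2/2|\lesssim\varepsilon|v|^2\qquad\text{whenever }2v\in\mathcal K_\varepsilon. \tag{5.11}$$

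For $|v|\le\varepsilon$, this follows from (A6). Otherwise $\varepsilon<|v|\le\varepsilon\sqrt p/2$, so $|v|$ lies between two consecutive radii. The positive multiples of $v$ with these lengths belong to $\mathcal K_\varepsilon$, and hence lie outside the sets $V_r^\pm$. Since $\Lambda$ increases along rays from the origin, (5.11) follows.

**Step 3 (a single norm).** Put $\varepsilon_j=2^{-j}\varepsilon_0$ and

$$\|v\|_b=\sum_{j\ge0}\varepsilon_j^8\,\|v\|_{\mathcal K_{\varepsilon_j}}.$$

By (5.10), this norm satisfies (2.1). If $0<2\|v\|_b\le\varepsilon_0^8$, choose the largest $j$ with $2\|v\|_b\le\varepsilon_j^8$. Then $2v\in\mathcal K_{\varepsilon_j}$, and (5.11) gives

$$|\Lambda(v)-|v|^2/2|\lesssim\|v\|_b^{1/8}|v|^2.$$

A large universal multiple of $\|\cdot\|_b$ therefore satisfies (2.1) and (2.2).

**Step 4 (unbounded support).** For general $x$, condition on $|x|\le R$, normalize to isotropic position, and let $R\to\infty$. The norms constructed above lie between $c|\cdot|/\sqrt p$ and $C|\cdot|$. A subsequence thus converges locally uniformly to a norm satisfying (2.1).

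If $\|v\|_e<1$, the bound (2.2) at a slightly larger multiple of $v$ gives uniform integrability. The Laplace transforms at $v$ converge, so (2.2) passes to the limit. The case $\|v\|_e=1$ follows by monotone convergence along the ray. ∎

### 5.6 Proof of Proposition 2.2

Let $\mathcal C_k=\nabla^k\Lambda(0)$ be the $k$-th cumulant tensor. In this subsection, $M_k$ denotes a constant depending only on $k$.

**Step 1 (bounds on cumulants).** The Appell tensors $P_j(x)=\nabla_z^je^{\langle z,x\rangle-\Lambda(z)}|_{z=0}$ are centered for $j\ge1$. For a symmetric tensor $B$, they satisfy

$$\partial_i\langle B,P_j\rangle=j\,\langle B(e_i,\cdot),P_{j-1}\rangle.$$

Iterating (A1) gives $\|\langle B,P_j(x)\rangle\|_{L^2}\le j!\,\kappa^{j/2}\|B\|_F$. By duality, the function $\Phi_f(z)=\mathbb E[f(x)e^{\langle z,x\rangle-\Lambda(z)}]$ satisfies

$$\|\nabla^j\Phi_f(0)\|_F\le j!\,\kappa^{j/2}\|f\|_{L^2(\mu)}.$$

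For linear $f$, this yields $\|\mathcal C_k(v,\cdot)\|_F\le M_k|v|$.

Next take $f(x)=\langle Bx,x\rangle-\operatorname{tr}B$. Then $\|f\|_{L^2}\lesssim\|B\|_F$ by (A1), and

$$\Phi_f=\langle B,\nabla^2\Lambda-I+\nabla\Lambda\otimes\nabla\Lambda\rangle.$$

Leibniz' rule and the linear case bound the derivatives of the last term. Hence $\|\mathcal C_k(B,\cdot)\|_F\le M_k\|B\|_F$.

For $k\ge3$, view $G_k(v)=\mathcal C_k(v,\cdot)$ as a $p\times p^{k-2}$ matrix. The two estimates show that $\mathbb E[G_k(g)G_k(g)^T]$ and $\mathbb E[G_k(g)^TG_k(g)]$ have operator norms at most $M_k^2$. After enlarging $M_k$, the non-commutative Khintchine inequality gives $\mathbb E\|G_k(g)\|_{\rm op}\le M_k\sqrt\ell$. We may therefore add

$$\sum_{k\ge3}2^{-k}M_k^{-1}\|G_k(v)\|_{\rm op}$$

to $\|v\|_e$ and retain (2.1).

**Step 2 (compactness).** Consider any sequence of isotropic log-concave vectors, in arbitrary dimensions, together with orthonormal pairs $u_n,\theta_n$ such that $\|\theta_n\|_e\to0$. Let $U_n$ and $V_n$ be the marginals along $\theta_n$ and $u_n$. It suffices to show that $\mathbb E[V_n\mid U_n]\to0$ in $L^2$ along a subsequence.

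By (A6), a subsequence of $(U_n,V_n)$ converges to a log-concave pair $(U,V)$, in total variation and in all moments. By isotropy and Step 1, all joint cumulants of $(U,\dots,U,V)$ vanish. Thus $\mathbb E[U^jV]=0$ for every $j\ge0$.

Since $U$ has exponential tails, polynomials are dense in the $L^2$-space of its law. It follows that $\mathbb E[V\mid U]=0$. Convergence in total variation and the uniform moment bounds now give $\mathbb E[V_n\mid U_n]\to0$ in $L^1$. These variables are bounded in $L^4$, so the convergence also holds in $L^2$. ∎

### 5.7 Proof of Theorem 2.3

The following lemma uses a standard refinement of partitions; compare [25].

**Lemma 5.6.** *Every bounded set $S$ satisfies $\gamma_1(S,\|\cdot\|_e)\lesssim\sqrt\ell\,w(S)$.*

*Proof.* Take an admissible partition sequence that is nearly optimal for $\gamma_2(S,|\cdot|)\asymp w(S)$. By the dual Sudakov inequality, a cell of level $s$ and Euclidean diameter $d$ splits into at most $2^{2^s}$ pieces of $\|\cdot\|_e$-diameter at most $C2^{-s/2}\sqrt\ell\,d$.

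The common refinement of these splittings up to level $s$ has at most $2^{2^{s+2}}$ cells. Use it as level $s+2$ of a new admissible sequence, and sum over $s$. The first two levels are covered by $\|v\|_e\lesssim|v|$. ∎

Put $S=t^{-1}(K-\beta^\natural)\cap\mathbb S^{p-1}$ and $\|z\|_S=\sup_{v\in S}|\langle z,v\rangle|$. If $S$ is empty, the theorem follows from the convexity of $K$. Let $\epsilon_i$ be independent random signs.

**Step 1 (restricted sums).** Let $E$ be an event determined by $(x,y)$, with probability $P>0$. Let $E_i$ be its copy for the $i$-th sample. We claim that

$$\mathbb E\Big\|\sum_i\epsilon_i1_{E_i}x_i\Big\|_S\lesssim w_t\big(\sqrt n\,P^{3/8}+\sqrt\ell\,\min\{1,nP\}\big). \tag{5.12}$$

Suppose that $\|v\|_e\le1/8$. Using $\cosh s-1\le\frac{s^2}2\cosh s$, Hölder's inequality and Theorem 2.1, we get

$$\|\cosh\langle x,v\rangle-1\|_{L^4}\lesssim|v|^2e^{8|v|^2}.$$

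Since $1+ae^b\le e^{a+b}$ for $a,b\ge0$, another application of Hölder's inequality gives

$$\mathbb E[\cosh\langle x,v\rangle\mid E]\le\exp(CP^{-1/4}|v|^2).$$

Condition on the indicators $1_{E_i}$, and let $N$ be their sum. By Chernoff's bound, the sum in (5.12) satisfies (1.1) with the norms $C\sqrt NP^{-1/8}|\cdot|$ and $C\|\cdot\|_e$. By (A7) and Lemma 5.6, its conditional expected $\|\cdot\|_S$-norm is at most

$$Cw_t\big(\sqrt NP^{-1/8}+\sqrt\ell\,1_{N>0}\big).$$

Averaging over $N$ proves (5.12).

**Step 2 (multiplier process).** Put $\sigma=\|\xi\|_{L^4}$. Split the sample according to the events $\{|\xi|\le\sigma\}$ and $\{2^{k-1}\sigma<|\xi|\le2^k\sigma\}$ for $k\ge1$. The $k$-th event has probability at most $16\cdot2^{-4k}$. Symmetrization, the contraction principle and (5.12) give

$$\mathbb E\Big\|\sum_i(\xi_ix_i-\mathbb E[\xi x])\Big\|_S\lesssim\sigma w_t\sum_{k\ge0}2^k\big(\sqrt n\,2^{-3k/2}+\sqrt\ell\min\{1,n2^{-4k}\}\big)\lesssim\sigma w_t\big(\sqrt n+n^{1/4}\sqrt\ell\big).$$

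Since $n\ge\ell^2$, this is at most $C\sigma w_t\sqrt n$. By Markov's inequality, with probability at least $1-1/u$,

$$\sup_{v\in S}\frac1n\sum_i\xi_i\langle x_i,v\rangle\le\rho+\frac{Cu\sigma w_t}{\sqrt n}.$$

**Step 3 (excess risk).** For $P=1$, (5.12) bounds the empirical width in (A8) by $Cw_t$. By (A6), $\mathbb P(|\langle x,v\rangle|\ge1/4)\ge1/2$ for unit vectors $v$. As $n\ge Cw_t^2$, (A8) gives

$$\inf_{v\in S}\frac1n\sum_i\langle x_i,v\rangle^2\ge c$$

with probability at least $1-e^{-cn}$.

On both events, the objective of (LS) at any point $\beta^\natural+tv$ with $v\in S$ exceeds its value at $\beta^\natural$ by at least

$$ct^2-2t\big(\rho+Cu\sigma w_t/\sqrt n\big)>0.$$

By convexity, every minimizer lies within distance $t$ of $\beta^\natural$. ∎

## Appendix A: Basic Facts on Log-Concave Vectors and Empirical Processes

Marginals and convolutions of log-concave laws are log-concave. We also use the following results.

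**(A1) KLS inequality** ([5, Thm. 1.1]; see also [3]). There is a universal $\kappa\ge1$ such that every log-concave $\nu$ and every locally Lipschitz $f$ satisfy

$$\operatorname{Var}_\nu f\le\kappa\,\|\operatorname{Cov}\nu\|_{\rm op}\,\mathbb E_\nu|\nabla f|^2.$$

**(A2) Slicing** ([17]). A log-concave density on $\mathbb R^d$ with covariance $A$ is bounded by $C^d(\det A)^{-1/2}$. Since the Gaussian law maximizes entropy, it follows that $|h(\nu)-\frac12\log\det A|\le Cd$.

**(A3) Powers of a density** ([11]). If $f$ is a log-concave density on $\mathbb R^d$, then $\lambda\mapsto\log(\lambda^d\int f^\lambda)$ is concave on $(0,\infty)$.

**(A4) Displacement convexity** ([2, Secs. 9.4, 10.1, 10.4]). Let $P$ have a smooth, positive, log-concave density. Let $P_0=e^fP$ be a probability measure, where $f$ is smooth with bounded gradient. Let $P_1$ have finite second moments. For the quadratically optimal coupling $(Y_0,Y_1)$ of $P_0$ and $P_1$,

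$$D(P_1\|P)\ge D(P_0\|P)+\mathbb E\langle\nabla f(Y_0),Y_1-Y_0\rangle.$$

**(A5) Stochastic localization** ([9, 18]). Let $z$ be bounded and log-concave, and put $\theta_s=sz+B_s$ for an independent Brownian motion $B$. Let $\mathbb E_s$ denote conditional expectation given $(\theta_r)_{r\le s}$. The conditional law of $z$ is log-concave. Its mean $a_s$ and covariance $A_s$ satisfy

$$d\theta_s=dW_s+a_s\,ds,\qquad da_s=A_s\,dW_s,\qquad dA_s=\sum_iH_{i,s}\,dW_s^i-A_s^2\,ds.$$

Here $W$ is a Brownian motion and $H_{i,s}=\mathbb E_s[(z-a_s)_i(z-a_s)(z-a_s)^T]$.

Moreover, let $M=\sum_i\int H_i\,dW^i$ be any symmetric $p\times p$ matrix martingale with $\sum_iH_i^2\preceq bI$. Then

$$\mathbb P\Big(\sup_{s\le t}\|M_s\|_{\rm op}\ge r\Big)\le2p\,e^{-r^2/(2bt)}.$$

**(A6) Low-dimensional marginals** ([7, 18]). For a unit vector $\theta$, the variable $\langle x,\theta\rangle$ has density at most $1$ and sub-exponential norm at most $C$. In particular,

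$$|\Lambda(v)-|v|^2/2|\le C|v|^3\qquad\text{for }|v|\le c.$$

Every sequence of isotropic log-concave laws on $\mathbb R^2$ has a subsequence converging to such a law, in total variation and in all moments.

**(A7) Gaussian and chaining bounds** (see [25]). We have $\gamma_2(S,|\cdot|)\asymp w(S)$. Sudakov's inequality and its dual state that

$$\log N(S,rB_2^p)\lesssim\frac{w(S)^2}{r^2},\qquad\log N(B_2^p,r\mathcal K)\lesssim\frac{(\mathbb E\|g\|_{\mathcal K})^2}{r^2}$$

for every symmetric convex body $\mathcal K$. If a random vector $z$ satisfies (1.1) and $0\in S$, then

$$\mathbb E\sup_{v\in S}|\langle z,v\rangle|\lesssim\gamma_2(S,\|\cdot\|_g)+\gamma_1(S,\|\cdot\|_e).$$

The non-commutative Khintchine inequality states that a centered Gaussian $d_1\times d_2$ matrix $G$ satisfies

$$(\mathbb E\|G\|_{\rm op})^2\lesssim\log(d_1+d_2)\max\big\{\|\mathbb EGG^T\|_{\rm op},\|\mathbb EG^TG\|_{\rm op}\big\}.$$

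**(A8) Mendelson's small-ball method** ([26, Prop. 5.1]). Let $W_n=\mathbb E\sup_{v\in S}\langle n^{-1/2}\sum_i\epsilon_ix_i,v\rangle$ be the empirical width. For $\tau,s>0$, with probability at least $1-e^{-s^2/2}$,

$$\inf_{v\in S}\Big(\sum_i\langle x_i,v\rangle^2\Big)^{1/2}\ge\tau\sqrt n\,\inf_{v\in S}\mathbb P(|\langle x,v\rangle|\ge2\tau)-2W_n-\tau s.$$
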